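\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\renewcommand{\O}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ZR}{\operatorname{ZR}}
\newcommand{\td}{\operatorname{tr.deg}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
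\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ovl}{\overline}
\newcommand{\lgw}{\longrightarrow}
\newcommand{\ac}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}
\baselineskip=13pt
\title{Function fields and the Patch topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homeomorphism type of the space of valuations of a function field, endowed with the Patch topology. Decaup and Rond proved that it is a Cantor set when the base field is countable and the transcendence degree is at least 2. We classify these spaces over arbitrary base fields in transcendence degree at least 3: when the base field is uncountable, the space determines the function field up to purely inseparable extensions. For this we also extend to transcendence degrees 3 and 4 the reconstruction theorem of Evans, Hrushovski and Gismatullin.
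\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is devoted to the following question: when do two function fields have homeomorphic spaces of valuations? Here a \emph{function field} is a finitely generated extension $\K/\k$ with $\k$ algebraically closed in $\K$, and $\ZR(\K/\k)$ is the set of valuations of $\K$ that are trivial on $\k$, with the Patch (or constructible) topology.

Guided by Sikora's theorem on the orders of $\mathbb Z^n$ \cite{S}, Decaup and Rond answered this question over countable fields: if $\k$ is at most countable and $\td(\K/\k)\geq2$, then $\ZR(\K/\k)$ is a Cantor set \cite[Theorem 4.45]{DR}. The main point is the absence of isolated points. Spirito extended it to all extensions of transcendence degree at least 2, finitely generated or not \cite{Sp}, which proves Conjecture B of \cite{DR}. For function fields it also follows from the density theorems of Becker, F.-V. Kuhlmann and K. Kuhlmann \cite{BKK}. But over an uncountable field, such as $\CC$, the space is not metrizable and these results do not determine its homeomorphism type.

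For the Zariski topology there are results in two opposite directions. De Felipe showed that, over a given algebraically closed field, the space of valuations centered at a regular closed point depends only on the dimension \cite{dF}. Koll\'ar, Lieblich, Olsson and Sawin showed that many normal projective varieties are determined by their Zariski topology \cite{KLOS}. The Zariski topology contains the specialization order, while a homeomorphism for the Patch topology need not preserve it (see Remark \ref{swap}).

In this paper we remove the countability assumption from the classification of Decaup and Rond, in transcendence degree at least 3 and in every characteristic. Let us denote perfect closures by an exponent $i$. Our main result (Theorem \ref{main}) is the following: \emph{for two function fields $\K/\k$ and $\K'/\k'$ of transcendence degree at least 3, the spaces $\ZR(\K/\k)$ and $\ZR(\K'/\k')$ are homeomorphic if and only if $\k$ and $\k'$ are both at most countable, or the extensions $\K^i/\k^i$ and $\K'^i/\k'^i$ are isomorphic.} For instance, the Patch topology detects whether a complex threefold is rational.

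We begin by attaching retractions of $\ZR(\K/\k)$ to countable subfields of $\k$, and we characterize topologically the trivial valuation and the transcendence degree (Proposition \ref{grid}). Then we compute the images of small open sets under these retractions (Proposition \ref{image}), and we deduce that the space determines the lattice of relatively algebraically closed subfields of $\K/\k$ (Theorem \ref{lattice}). By theorems of Evans and Hrushovski \cite{EH1,EH2} and of Gismatullin \cite{Gi}, this lattice determines $\K^i/\k^i$ in transcendence degree at least 5. This is how Topaz reconstructs fields from their Milnor K-theory \cite{To}, and we borrow this strategy from him. We prove that transcendence degree 3 is enough (Theorem \ref{EHG}). At the end we observe that Conjecture A of \cite{DR}, on rational valuations, fails over every countable field that is not algebraically closed (Proposition \ref{conjA}).

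We do not settle the case of surfaces over uncountable fields. The table below describes $\ZR(\K/\k)$ according to $n=\td(\K/\k)$.

\begin{center}
\begin{tabular}{|c||c|c|}
\hline
 & $\k$ at most countable & $\k$ uncountable\\
\hline
$n=1$ & convergent sequence & depends only on $|\k|$\\
\hline
$n=2$ & Cantor set \cite{DR} & determines $|\k|$ and $n$\\
\hline
$n\geq3$ & Cantor set \cite{DR} & determines $\K^i/\k^i$\\
\hline
\end{tabular}
\end{center}

\section{The Zariski-Riemann space and countable subfields}
\subsection{Generalities}
For a valuation $\nu$ we denote by $V_\nu$, $\m_\nu$ and $\k_\nu$ its ring, maximal ideal and residue field. The Patch topology is generated by the sets
$$\O(x)=\{\nu\mid\nu(x)\geq0\},\qquad \UU(x)=\{\nu\mid\nu(x)>0\}\qquad(x\in\K).$$
It is compact and Hausdorff, and its clopen sets are the finite Boolean combinations of the $\O(x)$ (see \cite{ZS}, \cite{DR}). A clopen set is \emph{defined over} a subfield if the elements $x$ can be chosen in this subfield. The trivial valuation is denoted by $\eta$. From now on, countable means at most countable.

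\begin{lem}\label{centers}
Let $\K/\k$ be any field extension and $W$ be a neighborhood of $\nu\in\ZR(\K/\k)$. Let $A\subset V_\nu$ be a finitely generated $\k$-algebra and $\p=A\cap\m_\nu$.
\begin{itemize}
\item[i)] There is a non empty open subset of $\Spec(A/\p)$ whose points are all centers of valuations of $W$.
\item[ii)] The set $W$ contains a valuation whose residue field is algebraic over $\k$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $W$ is a finite intersection $\bigcap\O(a_i)\cap\bigcap\UU(b_j)$. Set $R=A[a_i,b_j]$ and $\q=R\cap\m_\nu$. By the extension theorem for places, every prime $\q'\supset\q$ of $R$ is the center of a valuation of $\K$ whose residue field is algebraic over that of $\q'$. This valuation belongs to $W$. Taking $\q'$ maximal gives ii). The morphism $\Spec(R/\q)\lgw\Spec(A/\p)$ is dominant and of finite type, so its image contains a non empty open set. This gives i).
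\end{proof}

\begin{lem}\label{inter}
Let $L_0\subset L$ be fields, and let $a,b\in L^s$ be tuples whose $2s$ entries are algebraically independent over $L_0$. Let $t$ be transcendental over $L$. An element $z\in\ovl{L(t)}$ that is algebraic over both $L$ and $L_0(t,a+tb)$ is algebraic over $L_0$.
\end{lem}

\begin{proof}
Let $t'$ be a new indeterminate. Some automorphism of $\ovl{L(t,t')}$ fixes $\ovl L$ and exchanges $t$ and $t'$, so $z$ is also algebraic over $L_0(t',a+t'b)$. The $2s+2$ entries of $(t,a+tb,t',a+t'b)$ generate $L_0(a,b,t,t')$, hence they are algebraically independent over $L_0$. The claim follows.
\end{proof}

\subsection{Retractions}\label{setting}
Valuations extend uniquely to purely inseparable extensions. So replacing a function field $\K/\k$ by $\K\k^i/\k^i$, or by $\K^i/\k^i$, does not change the space $Z:=\ZR(\K/\k)$.

\emph{Until the end of Section \ref{sec_div}, $\k$ is perfect and uncountable, and $\K/\k$ is a function field of transcendence degree $n\geq1$.} Then $\K=\k(X)$ for a smooth, affine, geometrically integral variety $X$. We fix a model of $X$ over a countable subfield $\k_*\subset\k$, with function field $\K_*$.

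\begin{defi}
A subfield $\k_0\subset\k$ is \emph{admissible} if it is countable, contains $\k_*$, and is algebraically closed in $\k$. We then denote by $X_0$ the model of $X$ over $\k_0$, by $\K_0$ its function field, and by
$$\pi:Z\lgw Z_0:=\ZR(\K_0/\k_0)$$
the restriction map.
\end{defi}

Every countable subset of $\K$ lies in some $\K_0$. An admissible field is perfect, so $\k/\k_0$ is regular. Thus integral $\k_0$-schemes remain integral over $\k$.

Let $(e_i)$ be a basis of $\k$ over $\k_0$. For $\nu_0\in Z_0$ we set
\begin{equation}\label{gauss}
s(\nu_0)\Big(\sum f_ie_i\Big)=\min_i\nu_0(f_i)\qquad(f_i\in\K_0).
\end{equation}
This does not depend on the basis. Since $\k_{\nu_0}\otimes_{\k_0}\k$ is a domain, it defines a valuation on $\K_0\otimes_{\k_0}\k$, hence on its fraction field $\K$. The map $s:Z_0\lgw Z$ is a section of $\pi$. It is continuous, because an inequality $\min\nu_0(f_i)\geq\min\nu_0(g_j)$ defines a clopen subset of $Z_0$. We set
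$$r:=s\circ\pi,\qquad \Sigma_0:=s(Z_0).$$
Thus $\Sigma_0$ is compact with a countable base, and $r(\nu)$ is the only point of $\Sigma_0$ in the $\pi$-fiber of $\nu$. If $\k_0\subset\k_1$ are admissible, then $\Sigma_0\subset\Sigma_1$, as is seen by using a product basis in \eqref{gauss}.

\begin{lem}\label{retract}
Let $\k_0$ be admissible.
\begin{itemize}
\item[i)] Let $\nu\in Z$, let $\lambda\subset\k_\nu$ be the residue field of $\pi(\nu)$, and let $\k_0\subset L\subset\k$ be a field. If $\lambda$ and $L$ are algebraically independent over $\k_0$, then $\nu$ and $r(\nu)$ agree on $\K_0L$.
\item[ii)] The set $\Sigma_0$ is the closure of the set of points that are alone in their $\pi$-fiber.
\end{itemize}
\end{lem}

\begin{proof}
In i), the fields $\lambda$ and $L$ are linearly disjoint over $\k_0$, because $L/\k_0$ is regular. Consider a nonzero sum $\sum f_ie_i$, with $f_i\in\K_0$ and with $e_i\in L$ linearly independent over $\k_0$. After division by an $f_i$ of least value, its residue is nonzero. So $\nu$ is given by \eqref{gauss} on $\K_0L$.

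A point that is alone in its fiber belongs to the closed set $\Sigma_0$. Conversely, the valuations of $Z_0$ whose residue field is algebraic over $\k_0$ are dense by Lemma \ref{centers}, and each of them has only one preimage by i).
\end{proof}

\subsection{The trivial valuation}
The next definition is a topological version of the inp-patterns of Shelah \cite{Sh}.

\begin{defi}
Let $W\subset Z$ be clopen. A \emph{$d$-grid} on $W$ consists of $d$ uncountable families $\mathcal W_1,\ldots,\mathcal W_d$, each made of pairwise disjoint clopen sets, such that $W\cap W_1\cap\cdots\cap W_d\neq\emptyset$ for every choice of $W_j\in\mathcal W_j$.
\end{defi}

\begin{prop}\label{grid}
There is no $d$-grid with $d>n$. A clopen set $W$ has an $n$-grid if and only if $\eta\in W$.
\end{prop}

\begin{proof}
Assume $\eta\in W$, and let $x_1,\ldots,x_n$ be a transcendence basis of $\K/\k$. By Lemma \ref{centers} there is a nonzero $h\in\k[x_1,\ldots,x_n]$ such that every $c\in\k^n$ with $h(c)\neq0$ is the center of a valuation of $W$. Take disjoint uncountable subsets $S_1,\ldots,S_n$ of a transcendence basis of $\k$ over the field generated by the coefficients of $h$. The families $\{\UU(x_j-c)\mid c\in S_j\}$ form an $n$-grid on $W$.

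Now consider a $d$-grid on a clopen set $W$. Each clopen set $V$ is defined over $\K_*(a_V)$ for some finite tuple $a_V$ of $\k$. Let $m_j$ be the least integer for which there is a countable field $l_j\subset\k$ such that $\td(l_j(a_V)/l_j)\leq m_j$ for uncountably many $V\in\mathcal W_j$. We discard the other members of $\mathcal W_j$. By minimality, for every countable field $l$ between $l_j$ and $\k$, we have $\td(l(a_V)/l)=m_j$ for all but countably many $V\in\mathcal W_j$.

Choose an admissible $\k_0$ containing the $l_j$, such that $W$ is defined over $\K_0$. Since $\Sigma_0$ has a countable base, only countably many members of $\mathcal W_j$ meet it. So we can choose successively sets $W_j\in\mathcal W_j$, disjoint from $\Sigma_0$, such that $a_j:=a_{W_j}$ has transcendence degree $m_j$ both over $\k_0$ and over $\k_0(a_1,\ldots,a_{j-1})$.

Let $\nu\in W\cap W_1\cap\cdots\cap W_d$, and let $\lambda$ be the residue field of $\pi(\nu)$. Since $r(\nu)\notin W_j$, the valuations $\nu$ and $r(\nu)$ differ on $\K_0(a_j)$. Hence $\td(\lambda(a_j)/\lambda)\leq m_j-1$ by Lemma \ref{retract}. Therefore
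$$\sum_j m_j=\td(\k_0(a_1,\ldots,a_d)/\k_0)\leq\td(\lambda/\k_0)+\sum_j(m_j-1).$$
So $d\leq\td(\lambda/\k_0)\leq n$. If $d=n$, then $\pi(\nu)$ is trivial, that is $\pi(\nu)=\pi(\eta)$. Since $W$ is defined over $\K_0$, we get $\eta\in W$.
\end{proof}

\section{Divisors and subfields}\label{sec_div}
\subsection{Horizontal divisors}
\begin{defi}
We denote by $\GG(\K/\k)$ the lattice of the intermediate fields of $\K/\k$ that are algebraically closed in $\K$. For an admissible $\k_0$, we denote by $\GG_0$ the set of $F\in\GG(\K/\k)$ having a transcendence basis over $\k$ contained in $\K_0$. For $F\in\GG(\K/\k)$ we set
$$H(F):=\{\nu_D\mid D\text{ is a prime divisor of }X,\ \nu_D\text{ is trivial on }F\},$$
and $H_0(F):=H(F)\cap\Sigma_0$. We write $S\approx T$ when two sets have a finite symmetric difference.
\end{defi}

Since $\K_0$ and $\k$ are linearly disjoint over $\k_0$, the map $F\mapsto F\cap\K_0$ is an isomorphism of ordered sets from $\GG_0$ onto $\GG(\K_0/\k_0)$, and it preserves the transcendence degree.

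If $\nu_0$ has center $\p_0$ on $X_0$, then $s(\nu_0)$ has center $\p_0\otimes\k$ on $X$. So $\nu_D\in\Sigma_0$ exactly when $D$ comes from a prime divisor $D_0$ of $X_0$, and then $\nu_D=s(\nu_{D_0})$. By \eqref{gauss} we obtain, for $F\in\GG_0$,
\begin{equation}\label{H0}
H_0(F)=\{s(\nu_{D_0})\mid \nu_{D_0}\text{ is trivial on }F\cap\K_0\}.
\end{equation}
For $f\neq0$ the set $\UU(f)$ contains only finitely many $\nu_D$. Hence $H(F)$ has no accumulation point other than $\eta$.

\begin{lem}\label{order}
Let $E\in\GG_0$ and $F\in\GG(\K/\k)$. Then $E\subset F$ if and only if $H_0(F)\setminus H_0(E)$ is finite.
\end{lem}

\begin{proof}
If $E\subset F$ this set is empty. Otherwise some $g\in E\cap\K_0$ is transcendental over $F$. Take a transcendence basis of $\K/\k$ containing $g$ and a transcendence basis of $F/\k$. It defines a flat morphism from a non empty open subset of $X$ to $\mathbb A^n_\k$. For all but finitely many monic irreducible $P\in\k_0[T]$, the image contains the generic point of the hypersurface $P(g)=0$. A preimage of this point is the generic point of a prime divisor $D_P$. The $\nu_{D_P}$ are pairwise distinct, trivial on $F$, and non trivial on $E$. They belong to $\Sigma_0$, because $D_P$ is a component of the divisor of $P(g)\in\K_0$.
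\end{proof}

\subsection{Divisors missed by a curve}
We will use the following classical result. It is the duality between the Albanese and Picard varieties together with the N\'eron-Severi theorem, applied to the Weil divisors of a normal projective compactification.

\begin{thm}[see \cite{La}, \cite{LN}, or {\cite[123--128]{Ko}}]\label{alb}
Let $U$ be a smooth affine variety over an algebraically closed field. There is a morphism $\alpha$ from $U$ to an abelian variety $A$ such that $\Pic(U)/\alpha^*\Pic^0(A)$ is finitely generated.
\end{thm}

The next lemma is in the spirit of the finiteness theorems of Jouanolou and Hrushovski on invariant hypersurfaces (see \cite{BMT}).

\begin{lem}\label{missed}
Let $\k_0$ be admissible and $U\subset X_0$ be a non empty affine open set. Let $C$ be a smooth integral curve over $\k$, and $\gamma:C\lgw U$ be a dominant $\k_0$-morphism. Set
$$F_0:=\{g\in\K_0\mid\gamma^*g\text{ is algebraic over }\k\}.$$
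Then there are only finitely many prime divisors $D$ of $U$ such that $\gamma^{-1}(D)=\emptyset$ and $\nu_D$ is trivial on $F_0$.
\end{lem}

\begin{proof}
Let $\ovl U$ be the base change of $U$ to $\ovl\k_0\subset\ovl\k$. Let $C_1,\ldots,C_m$ be the components of $C_{\ovl\k}$, and $\gamma_j:C_j\lgw\ovl U$ be the induced dominant morphisms. Let $\widetilde F$ be the field of the $g\in\ovl\k_0(\ovl U)$ such that $\gamma_j^*g\in\ovl\k$ for every $j$. Since $\Gal(\ovl\k/\k)$ permutes the $C_j$ and surjects onto $\Gal(\ovl\k_0/\k_0)$, the latter group stabilizes $\widetilde F$. By Galois descent $\widetilde F=F_0\otimes_{\k_0}\ovl\k_0$, which is algebraic over $F_0$.

Let $\Delta$ be the free abelian group on the prime divisors of $\ovl U$ that miss all the $\gamma_j(C_j)$. Let $\Delta_v$ be the subgroup generated by those whose valuation is non trivial on $\widetilde F$. It is enough to prove that $\Delta/\Delta_v$ is finitely generated. We denote by $\Pi\subset\Delta$ the subgroup of principal divisors.

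If $\operatorname{div}(g)\in\Delta$, then $\gamma_j^*g$ is a unit on $C_j$. The group $\prod_j\O(C_j)^*/\ovl\k^*$ is finitely generated. If $g$ has trivial image in it, then $g\in\widetilde F$ and $\operatorname{div}(g)\in\Delta_v$. So $(\Pi+\Delta_v)/\Delta_v$ is finitely generated.

It remains to treat $\Delta/(\Pi+\Delta_v)$. The group $\Delta/\Pi$ embeds in
$$Q:=\ker\Big(\Pic(\ovl U)\lgw\prod_j\Pic(C_j)\Big).$$
Let $\alpha:\ovl U\lgw A$ be given by Theorem \ref{alb}, and let $\widehat C_j$ be the smooth completion of $C_j$. The maps $\alpha\gamma_j$ induce a homomorphism $\prod_j\operatorname{Jac}(\widehat C_j)\lgw A_{\ovl\k}$. Its image $B$ is an abelian subvariety, so it is defined over $\ovl\k_0$ by Chow's theorem \cite[Chapter II]{La}. Let $\beta:\ovl U\lgw A/B$ be the induced morphism. Each $\beta\gamma_j$ is constant.

By duality, $\Pic^0(A/B)$ has finite index in the kernel of the pull-back map $\Pic^0(A)\lgw\prod_j\Pic^0(\widehat C_j)$. This map sends $\{\mathcal L\mid\alpha^*\mathcal L\in Q\}$ into the group of classes supported on the finite sets $\widehat C_j\setminus C_j$, which is finitely generated. With Theorem \ref{alb}, this shows that $Q/\beta^*\Pic^0(A/B)$ is finitely generated.

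Let $\zeta\in A/B$ be the image of the generic point of $\ovl U$. Then $\beta\gamma_j$ maps all of $C_j$ to $\zeta$, and the residue field of $\zeta$ is contained in $\widetilde F$. Every class in $\Pic^0(A/B)$ is represented by a divisor $E$ whose support does not contain $\zeta$. A component of $\beta^*E$ misses the $\gamma_j(C_j)$. Its generic point does not map to $\zeta$, so its valuation is non trivial on the residue field of $\zeta$. Thus $\beta^*E\in\Delta_v$. Therefore $\Delta/(\Pi+\Delta_v)$ is a subquotient of $Q/\beta^*\Pic^0(A/B)$, and the lemma is proved.
\end{proof}

\subsection{Retraction of a neighborhood}
Let $\k_0$ be admissible and let $\nu\in Z$ satisfy $r(\nu)=\eta$, that is, $\nu$ is trivial on $\K_0$. Then $V_\nu$ contains $\O(X)=\O(X_0)\otimes\k$. We denote by $C_\nu\subset X$ the closure of the center of $\nu$. The elements of $\K_0$ whose residue is algebraic over $\k$ form an element of $\GG(\K_0/\k_0)$, and we denote by $F_\nu$ the corresponding element of $\GG_0$.

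\begin{prop}\label{image}
With these notations we have:
\begin{itemize}
\item[i)] If $\dim C_\nu\leq1$, then $r(W)\approx H_0(F_\nu)$ for every small enough neighborhood $W$ of $\nu$.
\item[ii)] If $\dim C_\nu\geq2$, then for every neighborhood $W$ of $\nu$, the set $r(W)$ has an accumulation point other than $\eta$.
\item[iii)] Every $F\in\GG_0$ is equal to $F_\nu$ for some $\nu$ with $r(\nu)=\eta$ and $\dim C_\nu\leq1$.
\end{itemize}
\end{prop}

\begin{proof}
Let us prove i). Let $\p\subset\O(X)$ be the ideal of $C_\nu$. Choose a finitely generated $\k_0$-algebra $A\subset\k$ such that $\p$ is generated by elements of $\O(X_0)\otimes A$. Let $R\subset\O(C_\nu)$ be the domain generated by $\O(X_0)$ and $A$. Then $R\otimes_A\operatorname{Frac}(A)$ has the same dimension as $C_\nu$. So every prime of $\O(C_\nu)$ contracts to a prime of $R$ of height at most 1. By generic flatness there is a nonzero $f\in\O(X_0)$ such that $R[1/f]$ is flat over $\O(X_0)[1/f]$. Set $U=\{f\neq0\}\subset X_0$ and $C^\circ=\{f\neq0\}\subset C_\nu$. By going-down, every point of $C^\circ$ maps to a point of $U$ of codimension at most 1. We may also assume that a transcendence basis $x$ of $F_\nu\cap\K_0$ over $\k_0$ is regular on $U$.

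The valuations centered at a point of $C^\circ$ form a clopen neighborhood $W^\circ$ of $\nu$. Let $\mu\in W^\circ$. Since $U$ is smooth, $\pi(\mu)$ is trivial or is the valuation of a prime divisor of $U$. The image of $\k[x]$ in $\O(C^\circ)$ is a domain algebraic over $\k$, hence a field, so it injects into $\k_\mu$. As $\k_0[x]$ injects into this field, $\mu$ is trivial on $\k_0(x)$, hence on $F_\nu\cap\K_0$. By \eqref{H0} we get
$$r(W^\circ)\subset\{\eta\}\cup H_0(F_\nu).$$
If $\dim C_\nu=0$, then $F_\nu=\K$ and $H_0(F_\nu)=\emptyset$, so we are done. Assume $\dim C_\nu=1$ and let $W\subset W^\circ$ be a neighborhood of $\nu$. By Lemma \ref{centers} there is a smooth non empty open set $C\subset C^\circ$ whose points are centers of valuations of $W$. If the image of $C$ meets a prime divisor $D$ of $U$, then it contains the generic point of $D$, and $s(\nu_D)\in r(W)$. So $H_0(F_\nu)\setminus r(W)$ is finite by Lemma \ref{missed}.

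\medskip
Let us prove ii). There are $x,y\in\O(X_0)$ whose restrictions to $C_\nu$ are algebraically independent over $\k$. By Lemma \ref{centers} there is a nonzero $h\in\k[x,y]$ such that every prime of $\k[x,y]$ not containing $h$ is the center of a valuation of $W$. Fix an irreducible $P\in\k_0[x]$ that does not divide $h$. It remains irreducible over $\k$. All but finitely many monic irreducible $Q\in\k_0[y]$ are coprime to $h$ in $(\k[x]/P)[y]$. For each of them there is $\mu_Q\in W$ with $\mu_Q(P)>0$ and $\mu_Q(Q)>0$. The $r(\mu_Q)$ are pairwise distinct and lie in the compact set $\UU(P)$, which does not contain $\eta$.

\medskip
Let us prove iii). Take a transcendence basis $(x,y)$ of $\K_0/\k_0$, where the tuple $x$ is a transcendence basis of $F\cap\K_0$. Since $\k$ is uncountable, it contains tuples $c$, $a$, $b$, of the lengths of $x$, $y$, $y$, whose entries are algebraically independent over $\k_0$. The assignment $x\mapsto c$, $y\mapsto a+tb$ extends to a $\k_0$-embedding $\iota:\K_0\lgw\ovl{\k(t)}$. Let $\nu$ be a valuation centered at the kernel of the induced map $\O(X_0)\otimes\k\lgw\ovl{\k(t)}$. Then $r(\nu)=\eta$ and $\dim C_\nu\leq1$. Moreover $F_\nu\cap\K_0=\iota^{-1}(\ovl\k)$, and this is $F\cap\K_0$ by Lemma \ref{inter} applied to $\k_0(c)\subset\k$.
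\end{proof}

\subsection{From homeomorphisms to lattices}
\begin{thm}\label{lattice}
Let $\K/\k$ and $\K'/\k'$ be function fields over perfect fields, with $\k$ uncountable and $\K\neq\k$. If $\ZR(\K/\k)$ and $\ZR(\K'/\k')$ are homeomorphic, then $|\k|=|\k'|$, the transcendence degrees are equal, and the lattices $\GG(\K/\k)$ and $\GG(\K'/\k')$ are isomorphic.
\end{thm}

\begin{proof}
We mark with a prime the objects attached to $\K'/\k'$. Let $\phi:Z\lgw Z'$ be a homeomorphism. The space $Z$ has at most $|\K|=|\k|$ clopen sets, and for $x\notin\k$ the sets $\UU(x-c)$, $c\in\k$, are distinct. The same count for $Z'$ gives $|\k'|=|\k|$. By Proposition \ref{grid} we have $n=n'$ and $\phi(\eta)=\eta'$.

We say that a pair $(\k_0,\k'_0)$ of admissible fields is \emph{compatible} if $\phi$ maps the clopen sets defined over $\K_0$ onto those defined over $\K'_0$. Any two countable subfields of $\k$ and $\k'$ are contained in a compatible pair. Indeed, only countably many clopen sets are defined over a countable field, so we can enlarge the two fields alternately and take unions, as in Shchepin's spectral theorem \cite{Sc}.

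Fix a compatible pair. Then $\phi$ maps the fibers of $\pi$ onto those of $\pi'$. By Lemma \ref{retract} ii) we get $\phi(\Sigma_0)=\Sigma'_0$, hence $\phi\circ r=r'\circ\phi$. Let $F\in\GG_0$ and choose $\nu$ as in Proposition \ref{image} iii). Then $\nu':=\phi(\nu)$ satisfies $r'(\nu')=\eta'$, and for every small neighborhood $W$ of $\nu$,
$$r'(\phi(W))=\phi(r(W))\approx\phi(H_0(F)).$$
This set has no accumulation point other than $\eta'$. By Proposition \ref{image} ii) we have $\dim C_{\nu'}\leq1$. So, by i), the field $\theta_0(F):=F_{\nu'}\in\GG'_0$ satisfies
\begin{equation}\label{theta}
\phi(H_0(F))\approx H'_0(\theta_0(F)).
\end{equation}
By Lemma \ref{order}, this relation determines $\theta_0(F)$, and $\theta_0$ is increasing. The same applies to $\phi^{-1}$, so $\theta_0:\GG_0\lgw\GG'_0$ is an isomorphism of ordered sets. It preserves the transcendence degree, which is the maximal length of a chain below a given field.

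Let $(\k_1,\k'_1)$ be a larger compatible pair, and $F\in\GG_0$. We write \eqref{theta} for this larger pair and intersect both sides with $\Sigma'_0$. We obtain
$$H'_0(\theta_1(F))\approx\phi(H_0(F))\approx H'_0(\theta_0(F)).$$
By Lemma \ref{order}, $\theta_0(F)\subset\theta_1(F)$. These fields have the same transcendence degree, so they are equal. The compatible pairs form a directed set, and the sets $\GG_0$ and $\GG'_0$ exhaust the two lattices. Hence the maps $\theta_0$ glue to an isomorphism.
\end{proof}

\section{The lattice of algebraically closed subfields}
In this section $\K/\k$ and $\K'/\k'$ are extensions of \emph{perfect} fields, of finite transcendence degree at least 3, with $\k$ algebraically closed in $\K$ and $\k'$ algebraically closed in $\K'$. They need not be finitely generated. We fix an isomorphism $\theta:\GG(\K/\k)\lgw\GG(\K'/\k')$.

Let $\Omega$ be an algebraic closure of $\K'$, and $\kappa\subset\Omega$ that of $\k'$. For a tuple $x$ of $\K$, let $\cl(x)$ be the algebraic closure of $\k(x)$ in $\K$, and $P(x)$ be the algebraic closure of $\theta(\cl(x))$ in $\Omega$. A tuple of $\K$ is \emph{independent} if it is algebraically independent over $\k$.

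Since $\theta$ is a lattice isomorphism, $\td(P(x)/\kappa)=\td(\k(x)/\k)$, and $P(x,y)$ is the algebraic closure of $P(x)P(y)$. Moreover
\begin{equation}\label{meet}
\cl(x)\cap\cl(y)=\k\ \Longrightarrow\ P(x)\cap P(y)=\kappa.
\end{equation}
Indeed, the minimal polynomial over $\K'$ of an element of $P(x)\cap P(y)$ has its coefficients in $\theta(\cl(x))\cap\theta(\cl(y))$.

\subsection{One-dimensional groups}
By a \emph{group} we mean a connected algebraic group $G$ of dimension one over $\kappa$, that is $\mathbb G_a$, $\mathbb G_m$ or an elliptic curve. We write it additively. Let $F$ be an algebraically closed field between $\kappa$ and $\Omega$. The endomorphisms of $G$ over $F$ form an Ore domain, whose skew field of fractions is denoted by $D_F\subset D_\Omega$. If $G\neq\mathbb G_a$, then $D_F=D_\kappa$. If $G=\mathbb G_a$, the endomorphism ring is $F$ in characteristic zero, and in characteristic $p$ it is the twisted polynomial ring $F\{\tau\}$, with $\tau a=a^p\tau$.

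Nonzero endomorphisms act bijectively on $M_F:=G(\Omega)/G(F)$, so $M_F$ is a left $D_F$-vector space. These structures are compatible with the projections $M_F\lgw M_{F'}$ for $F\subset F'$. For $u\in M_F$, we denote by $\ac u_F$ the algebraic closure of the field generated over $F$ by a representative of $u$. It does not change when $u$ is multiplied by an element of $D_F^*$. We omit the index when $F=\kappa$.

We will use two known results. The first one is the one-dimensional case of Hrushovski's group configuration theorem.

\begin{thm}[{\cite[Section 2]{EH1}}]\label{config}
Let $P_1,\ldots,P_6\subset\Omega$ be algebraically closed fields of transcendence degree one over $\kappa$. Assume that their algebraic dependence relations over $\kappa$ are those of $a,b,c,a+b,b+c,a+b+c$, for three indeterminates $a,b,c$. Then there are a group $G$ and $u,v,w\in M$ such that $P_1,\ldots,P_6$ are
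$$\ac u,\ \ac v,\ \ac w,\ \ac{u+v},\ \ac{v+w},\ \ac{u+v+w}.$$
\end{thm}

\begin{thm}[\cite{Zi}]\label{ziegler}
Let $H$ be a commutative algebraic group over an algebraically closed field $F\subset\Omega$. Let $g,h\in H(\Omega)$ be such that $g$, $h$ and $g+h$ are pairwise algebraically independent over $F$. Then the loci of $g$ and $h$ over $F$ are cosets of the same connected algebraic subgroup.
\end{thm}

\begin{cor}[compare {\cite[Section 2]{EH1}}]\label{isog}
Let $G$, $G'$ be two groups. Let $u,v\in G(\Omega)/G(F)$ be nonzero with $\ac u_F\neq\ac v_F$, and let $u',v'\in G'(\Omega)/G'(F)$ satisfy
$$\ac{u'}_F=\ac u_F,\quad\ac{v'}_F=\ac v_F,\quad\ac{u'+v'}_F=\ac{u+v}_F.$$
Then $G$ and $G'$ are isogenous over $F$. If $G=G'$, there is a unique $\alpha\in D_F^*$ such that $u'=\alpha u$ and $v'=\alpha v$.
\end{cor}

\begin{proof}
By Theorem \ref{ziegler}, $(u,u')$ and $(v,v')$ are represented by generic points of a connected one-dimensional subgroup $S\subset G\times G'$ defined over $F$. Both projections of $S$ are isogenies, and isogeny is an equivalence relation for one-dimensional groups. If $G=G'$, choose an isogeny $(\beta,\gamma):G\lgw S$ and set $\alpha=\gamma\beta^{-1}$.
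\end{proof}

\subsection{The addition}
The next construction is modeled on the coordinatization of projective planes in \cite{EH1}.

\begin{prop}\label{add}
There are a group $G$ and an additive map $\psi:\K\lgw M$ such that $\ac{\psi(a)}=P(a)$ for every $a\in\K$.
\end{prop}

\begin{proof}
In this proof the elements of $\K$ are considered modulo the additive subgroup $\k$. A \emph{lift} of an independent pair $(a,b)$ in a group $G$ is a pair $(u,v)\in M^2$ with $\ac u=P(a)$, $\ac v=P(b)$ and $\ac{u+v}=P(a+b)$. Isogenies carry lifts to lifts. By Corollary \ref{isog}, the groups in which $(a,b)$ has a lift are isogenous, and the lifts in such a group form one $D^*$-orbit.

Let $(a,b,c)$ be independent. Theorem \ref{config} gives a group and elements $u,v,w$ such that
\begin{equation}\label{lifts}
(u,v),\ (v,w),\ (u+v,w)\ \text{ are lifts of }\ (a,b),\ (b,c),\ (a+b,c).
\end{equation}
We claim that $(u,w)$ is a lift of $(a,c)$. Indeed, the same theorem applied to $(b,a,c)$ gives $v',u',w'$, and after an isogeny and a multiplication by an element of $D^*$ we may assume that $(u',v')=(u,v)$. Then $(u+v,w)$ and $(u+v,w')$ are lifts of $(a+b,c)$, so $w'=w$. This proves the claim.

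Let $(a,b)$ and $(a',b)$ be independent pairs. As $\K$ is not the union of two proper subfields, there is $c\notin\cl(a,b)\cup\cl(a',b)$. We apply \eqref{lifts} to $(a,b,c)$ and to $(a',b,c)$. We see that $(a,b)$ and $(a',b)$ have lifts in the same groups, and that the second components of their lifts form the same $D^*$-orbit. Any two independent pairs are linked by a finite sequence of independent pairs in which one entry changes at a time. So we can fix a group $G$ in which all independent pairs have lifts, and each $b\neq0$ has a well defined orbit $\Lambda(b)\subset M$.

For an independent pair $(a,b)$, the set of its lifts is the graph of a $D^*$-equivariant bijection $T_{ab}:\Lambda(a)\lgw\Lambda(b)$, and $T_{ba}=T_{ab}^{-1}$. By the claim,
\begin{equation}\label{cocycle}
T_{ac}=T_{bc}T_{ab}
\end{equation}
when $(a,b,c)$ is independent. If $a,b,c$ are pairwise independent and $c\in\cl(a,b)$, we choose $d\notin\cl(a,b)$ and get $T_{ac}=T_{dc}T_{ad}=T_{dc}T_{bd}T_{ab}=T_{bc}T_{ab}$. So \eqref{cocycle} holds for all pairwise independent triples.

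Given finitely many nonzero $a_j$, some $d$ is independent of each of them, since there are infinitely many fields $\cl(d)$. By \eqref{cocycle}, $T_{a_ja_{j+1}}=T_{da_{j+1}}T_{a_jd}$ whenever $(a_j,a_{j+1})$ is independent. Hence the composite of the maps $T$ along any closed path is the identity. Therefore we can choose elements $\psi(a)\in\Lambda(a)$ such that $(\psi(a),\psi(b))$ is a lift of $(a,b)$ for every independent pair. We set $\psi(0)=0$.

Let $(a,b)$ be independent. In \eqref{lifts} we can normalize $u=\psi(a)$. Then $v=\psi(b)$, $w=\psi(c)$ and $u+v=\psi(a+b)$. If $(a,b)$ is not independent, we choose $d\notin\cl(a,b)$, and the previous case gives
$$\psi(a+b)+\psi(d)=\psi(a+b+d)=\psi(a)+\psi(b+d)=\psi(a)+\psi(b)+\psi(d).$$
Thus $\psi$ is additive.
\end{proof}

\subsection{The multiplication}
\begin{prop}\label{mult}
There is a ring homomorphism $\rho:\K\lgw D_\Omega$ such that $\rho(x)\in D_{P(x)}$ for every $x$, and $\rho(x)\notin D_\kappa$ for $x\notin\k$. In particular $G=\mathbb G_a$.
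\end{prop}

\begin{proof}
Let $x\in\K^*$, and let $y,z$ be algebraically independent over $\k(x)$. We have $\cl(x,xy)=\cl(x,y)$, and similarly for $z$ and $y+z$. So Corollary \ref{isog} applies over $F=P(x)$ to $\psi(y),\psi(z)$ and $\psi(xy),\psi(xz)$. It gives an element $\rho(x)\in D_{P(x)}$ such that
\begin{equation}\label{rho}
\psi(xy)=\rho(x)\psi(y)\quad\text{in }M_{P(x)},
\end{equation}
and such that the same holds for $z$. Either relation determines $\rho(x)$. Any two choices of $y$ admit a common choice of $z$, so \eqref{rho} holds with the same $\rho(x)$ for all $y\notin\cl(x)$. We set $\rho(0)=0$.

Given $x,x'\in\K^*$, choose $y\notin\cl(x,x')$. In $M_{P(x,x')}$ we have $\psi(y)\neq0$, and by \eqref{rho},
$$\rho(x+x')\psi(y)=\psi(xy)+\psi(x'y)=(\rho(x)+\rho(x'))\psi(y),$$
$$\rho(xx')\psi(y)=\psi(xx'y)=\rho(x)\psi(x'y)=\rho(x)\rho(x')\psi(y).$$
Since $\rho(1)=1$, the map $\rho$ is a ring homomorphism.

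Assume that $x\notin\k$ and $\rho(x)\in D_\kappa$. Let $(x,y,z)$ be independent, and set $w=\psi(y)+\rho(x)\psi(z)\in M$. Then $w\neq0$ and $\ac w\subset P(y,z)$. By \eqref{rho}, $w$ and $\psi(y+xz)$ have the same image in $M_{P(x)}$, so $\ac w\subset P(x,y+xz)$. But $\cl(y,z)\cap\cl(x,y+xz)=\k$ by Lemma \ref{inter}. This contradicts \eqref{meet}.
\end{proof}

\begin{lem}\label{sigma}
There is a field homomorphism $\sigma:\K\lgw\Omega$ such that, for every $x\in\K$, the algebraic closure of $\kappa(\sigma(x))$ is $P(x)$. It is unique in characteristic zero, and unique up to an integer power of the Frobenius map in characteristic $p$.
\end{lem}

\begin{proof}
In characteristic zero we take $\sigma=\rho$. In characteristic $p$, we embed $D_F$ in the skew field of Laurent series $F((\tau))$. Since $\K$ is perfect, the order in $\tau$ of $\rho(x)$, for $x\neq0$, is divisible by every power of $p$. So it is zero. The constant term $\sigma(x)\in P(x)$ of $\rho(x)$ therefore defines a field homomorphism. We have to show that $\sigma(x)\notin\kappa$ when $x\notin\k$.

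Assume the contrary, and let $(x,y)$ be independent. Let $g\in\Aut(\Omega/P(y))$ act on the coefficients. The series $\delta=g(\rho(x))-\rho(x)$ commutes with $\rho(y)$ and has no constant term. If $\delta$ had a lowest term $a\tau^m$, with $m>0$, we would get $\sigma(y)^{p^m}=\sigma(y)$, which is impossible since $\sigma$ is injective. So $\rho(x)$ is fixed by $\Aut(\Omega/P(y))$, as well as by $\Aut(\Omega/P(x))$. There is a unique monic $Q\in\Omega\{\tau\}$ of least degree such that $Q\rho(x)\in\Omega\{\tau\}$. Both groups fix $Q$ and $Q\rho(x)$, so their coefficients lie in $P(x)\cap P(y)=\kappa$. Thus $\rho(x)\in D_\kappa$, contradicting Proposition \ref{mult}.

Now let $\sigma_1$, $\sigma_2$ be two such homomorphisms. We apply Corollary \ref{isog} in $\mathbb G_m$ to the images of independent pairs. It gives $q\in\Q^*$ such that $\sigma_2(x)=\sigma_1(x)^q$ in $\Omega^*/\kappa^*$ for every $x\notin\k$. Write $q=a/b$ in lowest terms with $b>0$. Fix $x\notin\k$ and write $\sigma_1(x)=w^b$. Then $\sigma_2(x)=cw^a$, and the relation for $x+1$ reads
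$$(cw^a+1)^b=c'(w^b+1)^a,$$
where $c,c'\in\kappa^*$ and $w$ is transcendental over $\kappa$. Comparing zeros and poles in $\kappa^*$, we see that $a>0$ and that $cT^a+1$ and $T^b+1$ have the same number of distinct roots. So $q=1$ in characteristic zero, and $q$ is an integer power of $p$ otherwise. After composing $\sigma_1$ with a power of the Frobenius map, we have $\sigma_2(x)=c_x\sigma_1(x)$ with $c_x\in\kappa$, for all $x\notin\k$. Then $c_x\sigma_1(x)+1=c_{x+1}(\sigma_1(x)+1)$ gives $c_x=1$. Hence $\sigma_1=\sigma_2$.
\end{proof}

In transcendence degree at least 5, the following statement is \cite[Theorem 4.2]{Gi}, which extends \cite{EH2}.

\begin{thm}\label{EHG}
Let $\K/\k$ and $\K'/\k'$ be relatively algebraically closed extensions of perfect fields, of finite transcendence degree at least 3. Every isomorphism $\theta:\GG(\K/\k)\lgw\GG(\K'/\k')$ is induced by a field isomorphism $\sigma:\K\lgw\K'$ with $\sigma(\k)=\k'$.
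\end{thm}

\begin{proof}
Let $\sigma$ be given by Lemma \ref{sigma}. An element $g\in\Gal(\Omega/\K')$ stabilizes every $P(x)$. By uniqueness, $g\sigma$ is the composite of $\sigma$ with a power of the Frobenius map (the identity in characteristic zero). This power is trivial because the orbits of $g$ are finite. As $\K'$ is perfect, we get $\sigma(\K)\subset\K'$. For $F\in\GG(\K/\k)$ and $x\in\K$, we have $x\in F$ if and only if $\sigma(x)\in\theta(F)$.

In the same way $\theta^{-1}$ gives $\sigma':\K'\lgw\K$. By the uniqueness in Lemma \ref{sigma}, applied to the identity of $\GG(\K'/\k')$, the map $\sigma\sigma'$ is a power of the Frobenius map. So $\sigma$ is surjective, and $\sigma(F)=\theta(F)$ for every $F$. In particular $\sigma(\k)=\k'$.
\end{proof}

\section{Homeomorphism types}
\subsection{The classification}
\begin{thm}\label{main}
Let $\K/\k$ and $\K'/\k'$ be function fields over arbitrary fields, with $\td(\K/\k)\geq3$ and $\td(\K'/\k')\geq2$. Then $\ZR(\K/\k)$ and $\ZR(\K'/\k')$ are homeomorphic for the Patch topology if and only if one of the following holds:
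\begin{itemize}
\item[i)] $\k$ and $\k'$ are both at most countable;
\item[ii)] there is a field isomorphism $\K^i\lgw\K'^i$ that maps $\k^i$ onto $\k'^i$.
\end{itemize}
\end{thm}

\begin{proof}
In case i) both spaces are Cantor sets by \cite[Theorem 4.45]{DR} (see also \cite{Sp}). In case ii) they are homeomorphic by the first remark of \S\ref{setting}.

Conversely, assume that the spaces are homeomorphic and that one of the base fields is uncountable. We apply Theorem \ref{lattice} to $\K\k^i/\k^i$ and $\K'\k'^i/\k'^i$. These extensions have the same transcendence degree and isomorphic lattices. The lattices do not change when we pass to perfect closures, by $F\mapsto F^i$. So Theorem \ref{EHG} gives ii).
\end{proof}

The theorem covers all finitely generated extensions of these transcendence degrees, since $\ZR(\K/\k)$ does not change when $\k$ is replaced by its algebraic closure in $\K$.

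\begin{cor}
Let $X$ and $Y$ be irreducible complex varieties of dimension at least 3. Then $\ZR(\CC(X)/\CC)$ and $\ZR(\CC(Y)/\CC)$ are homeomorphic for the Patch topology if and only if $Y$ is birational to the conjugate of $X$ by a field automorphism of $\CC$. In particular $X$ is rational if and only if $\ZR(\CC(X)/\CC)$ is homeomorphic to $\ZR(\CC(x_1,\ldots,x_n)/\CC)$, where $n=\dim X$.
\end{cor}

\begin{ex}
Over $\ovl\Q$, the Fermat cubic threefold and $\mathbb P^3$ have homeomorphic spaces of valuations, since both are Cantor sets. Over $\CC$ they do not, because a smooth cubic threefold is not rational \cite{CG}.
\end{ex}

\begin{rem}\label{swap}
A homeomorphism need not be induced by a field isomorphism. Let $\K=\k(x_1,\ldots,x_n)$ with $n\geq2$, and let $W_a$ be the clopen set of the valuations centered at $a\in\k^n$. For $a\neq0$, we can exchange $W_0$ and $W_a$ by translations and fix all other valuations. This homeomorphism does not preserve the specialization order.
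\end{rem}

\begin{rem}
In transcendence degree 1, $\ZR(\K/\k)$ is the one-point compactification of a discrete set of cardinality $\max(|\k|,\aleph_0)$, so it does not determine $\K$. In transcendence degree 2, Theorem \ref{lattice} applies, but the lattice depends only on $|\k|$. We do not know whether Theorem \ref{main} holds in this case.
\end{rem}

\subsection{Rational valuations}
Let $\ZR(\K/\k)^\k$ be the set of valuations whose residue field is $\k$. Conjecture A of \cite{DR} states that this set has no isolated point for every countable extension $\K/\k$ of transcendence degree at least 2. The classical argument of F. K. Schmidt on multiply henselian fields shows that this needs an assumption on $\k$.

\begin{prop}\label{conjA}
Let $\k$ be a countable field and $n\geq2$. The set $\ZR(\K/\k)^\k$ has no isolated point for every extension $\K/\k$ of transcendence degree $n$ if and only if $\k$ is algebraically closed.
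\end{prop}

\begin{proof}
If $\k$ is algebraically closed, this set is dense in $\ZR(\K/\k)$ by Lemma \ref{centers}, and $\ZR(\K/\k)$ has no isolated point by \cite{Sp}.

Otherwise, let $P\in\k[T]$ be monic and irreducible of degree $d\geq2$. Let $(\K,\nu)$ be the henselization of $\k(x_1,\ldots,x_n)$ for a monomial valuation with $\Q$-linearly independent real weights. Then $\nu$ is rational of rank one, so any other rational valuation $\mu$ of $\K$ is independent of $\nu$. By the approximation theorem, there is a monic $Q\in(V_\nu\cap V_\mu)[T]$ congruent to $T^{d-1}(T-1)$ modulo $\m_\nu$ and to $P$ modulo $\m_\mu$. By Hensel's Lemma $Q$ has a root in $\K$. This root lies in $V_\mu$, and its residue is a root of $P$ in $\k$, which is impossible. Therefore $\ZR(\K/\k)^\k=\{\nu\}$.
\end{proof}

\end{document}
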